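\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\di}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Piecewise analytic conductivities in EIT]{Reconstruction and non-uniqueness of piecewise analytic conductivities in electrical impedance tomography}
\author{Claude}
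\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct a piecewise analytic conductivity, together with its unknown partition, from the local Neumann-to-Dirichlet map. The partition may be countably infinite, the pieces need not be nested, and the interfaces may be fractal. No bounds or minimal thickness have to be known. The only geometric assumption is that the set where three or more pieces meet does not disconnect any ball. The method uses monotonicity tests, one-dimensional optimization and analytic continuation. We also prove that the assumption cannot be dropped: in every dimension $d\geq3$ there are two different isotropic conductivities, bounded away from zero and infinity and \emph{piecewise constant} on the same countable partition, whose full boundary data coincide.
\end{abstract}

\maketitle

\noindent Keywords: electrical impedance tomography, partial data, monotonicity method, non-uniqueness.

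\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 35B27, 35B60.

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\R^d$, $d\geq2$, and a non-empty relatively open set $\Gamma\subseteq\partial\Omega$. Write $L^\infty_+(\Omega)$ for the bounded functions with positive essential infimum, and $L^2_\diamond(\Gamma)$, $H^1_\diamond(\Omega)$ for the real functions in $L^2(\Gamma)$, $H^1(\Omega)$ with zero mean on $\Gamma$. A conductivity $\sigma\in L^\infty_+(\Omega)$ and a current $f\in L^2_\diamond(\Gamma)$ produce the potential $u_f^\sigma\in H^1_\diamond(\Omega)$ given by
\begin{equation*}
\int_\Omega\sigma\nabla u_f^\sigma\cdot\nabla\varphi\,\di x=\int_\Gamma f\varphi\,\di S,\qquad\varphi\in H^1(\Omega).
\end{equation*}
The local Neumann-to-Dirichlet (ND) map is $\Lambda(\sigma)f:=u_f^\sigma|_\Gamma$. Calder\'on's problem \cite{Cal}, the model problem of electrical impedance tomography (EIT), asks whether $\Lambda(\sigma)$ determines $\sigma$, and how to compute it.

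For $\Gamma=\partial\Omega$, uniqueness holds in all of $L^\infty_+(\Omega)$ on simply connected planar domains \cite{AP}, and for Lipschitz conductivities when $d\geq3$ \cite{SU,CR}. Uniqueness for piecewise constant and piecewise analytic conductivities with piecewise smooth interfaces goes back to \cite{Dru,KV}, and holds for local data as well; see \cite{HU}. Uniqueness from local data for smooth conductivities is the subject of the recent preprint \cite{OAIsmooth}. In the opposite direction, the preprint \cite{OAI} gives two bounded measurable conductivities with the same full data for $d=3$, and \cite[Theorem~1.2]{CJLT} gives such pairs in $W^{s,p}$, $sp<1/2$, for every $d\geq3$. Neither result concerns piecewise constant pairs. Indeed, the two conductivities in \cite{OAI} have a non-constant quotient in $H^1$, so they cannot both be piecewise constant.

Less is known about reconstruction from local data. Garde \cite{G20} reconstructs \emph{piecewise constant layered conductivities} (PCLC). These have finitely many nested layers with piecewise smooth boundaries, separated by a known positive distance. The a priori bounds on the conductivity used in \cite{G20} were removed in \cite{G22}. The layering is removed in \cite{Har23,G25}, but there the partition must be finite and known. All these methods build on the monotonicity method for inclusion detection \cite{HU} and on localized potentials \cite{Geb}.

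This paper has two main results.
\begin{enumerate}[(A)]
\item Theorem~\ref{thm:recon} reconstructs every piecewise analytic conductivity on an unknown, at most countable partition, provided the set of junctions of three or more pieces disconnects no ball. This covers the PCLC class, all finite partitions into Lipschitz domains, and many partitions with fractal interfaces.
\item Theorem~\ref{thm:counter} shows that for $d\geq3$ the proviso cannot be omitted, even for piecewise constant conductivities, because uniqueness then fails.
\end{enumerate}
The proof of (B) uses the mechanism of \cite{OAI}, in which a conductivity is multiplied by the square of a potential whose sources lie on a Cantor set. What we add is a way to confine this mechanism to arbitrarily thin shells with fixed ellipticity constants, and an iteration that makes the multiplier locally constant off a closed null set. The iteration needs infinitely many pieces. We do not know whether uniqueness can fail for a finite partition that violates the proviso.

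Section~\ref{sec:setting} describes the conductivities, and section~\ref{sec:lemmas} sets up the monotonicity tests. These are used to locate interfaces in section~\ref{sec:interfaces} and to find values in section~\ref{sec:values}. Section~\ref{sec:method} assembles the method. Section~\ref{sec:counter} proves (B) and is independent of sections~\ref{sec:lemmas}--\ref{sec:method}.

\section{The setting}\label{sec:setting}

A \emph{domain} is a non-empty connected open set, and \emph{analytic} means real-analytic.

\begin{definition}\label{def:pa}
A conductivity $\gamma\in L^\infty_+(\Omega)$ is \emph{piecewise analytic} if there are finitely or countably many disjoint domains $\Omega_1,\Omega_2,\ldots\subseteq\Omega$, the \emph{pieces}, which cover $\Omega$ up to a null set, such that $\gamma=g_j$ on $\Omega_j$ for a function $g_j$ analytic near $\overline{\Omega_j}$. It is \emph{piecewise constant} if each $g_j$ is constant.
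\end{definition}

To treat $\Gamma$ as one more interface we put $\Omega_0:=\R^d\setminus\overline\Omega$, extend $\gamma$ by $1$ to $\Omega_0$, and work in the open set $X:=\Omega\cup\Gamma\cup\Omega_0$. The \emph{junction set} is
\begin{equation*}
J:=\{x\in X\mid\text{every neighborhood of $x$ meets at least three of }\Omega_0,\Omega_1,\Omega_2,\dots\}.
\end{equation*}
It is a relatively closed null set.

\begin{assumption}\label{assump}
$V\setminus J$ is connected for every open ball $V\subset X$.
\end{assumption}

We use two elementary facts about an open set $G$ that is non-empty and not dense in a domain $O\subseteq X$. The set $Y:=O\cap\partial\overline G$ is non-empty, and every neighborhood of a point of $Y$ meets both the interior and the complement of $\overline G$. Consequently:
\begin{enumerate}[(F1)]
\item Under Assumption~\ref{assump}, $Y\not\subseteq J$.
\item Suppose that a hypersurface $M$ divides a neighborhood $V\subseteq O$ of a point of $Y$ into two connected sides, and that $Y\cap V\subseteq M$. Then exactly one side lies in $\overline G$, and $Y\cap V=M$.
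\end{enumerate}

\begin{proposition}\label{prop:examples}
Assumption~\ref{assump} holds in each of the following cases.
\begin{enumerate}[(i)]
\item $J$ has zero $(d-1)$-dimensional Hausdorff measure.
\item There are finitely many pieces, and near each of its boundary points every piece is, after a rotation, the region below a continuous graph.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), almost every small translate of a segment in $V$ misses $J$. In case (ii), suppose $V\setminus J$ is disconnected and let $G$ be a component. Then $\emptyset\neq Y:=V\cap\partial\overline G\subseteq J$. The closed sets $\partial\Omega_i$ cover $Y$, so Baire's theorem and (F2) give an open set, meeting $Y$, in which $Y=\partial\Omega_i$ for one $i$. The sets $\partial\Omega_j$, $j\neq i$, also cover $Y$. Hence there is a smaller open set $V'$, divided into two sides by $Y$, in which $Y=\partial\Omega_i=\partial\Omega_j$. One side lies in $\Omega_i$ and the other in $\Omega_j$, which contradicts $Y\cap V'\subseteq J$.
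\end{proof}

\begin{remark}
The junctions of a PCLC conductivity lie in the non-smooth parts of the layer boundaries, so (i) applies. Case (i) places no condition on an interface between just two pieces.
\end{remark}

Until the end of section~\ref{sec:method}, $\gamma$ is piecewise analytic and satisfies Assumption~\ref{assump}. Only $\Omega$, $\Gamma$ and $\Lambda(\gamma)$ are known. We will construct closed sets $\overline\Omega=D_0\supseteq D_1\supseteq\dots$ such that, after $k$ rounds, $\gamma$ has been found outside $D_k$.

\section{Notation and lemmas}\label{sec:lemmas}

We write $\inner{\cdot,\cdot}$ for the inner product of $L^2(\Gamma)$ and order self-adjoint operators by their quadratic forms. The following estimate is standard; see \cite[Lemma~3.1 and Section~4.3]{HU}.

\begin{lemma}[Monotonicity principle]\label{lem:mono}
For $\sigma\in L^\infty_+(\Omega)$ and $f\in L^2_\diamond(\Gamma)$,
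\begin{equation*}
\int_\Omega\frac\sigma\gamma(\gamma-\sigma)\abs{\nabla u_f^\sigma}^2\,\di x\leq\inner{(\Lambda(\sigma)-\Lambda(\gamma))f,f}\leq\int_\Omega(\gamma-\sigma)\abs{\nabla u_f^\sigma}^2\,\di x.
\end{equation*}
\end{lemma}

Let $D$ be the closure of a union of pieces. We call $D$ a \emph{remainder} if every $v\in H^1_{\rm loc}(X\setminus D)$ that solves $\nabla\cdot(\gamma\nabla v)=0$ and vanishes in $\Omega_0$ vanishes in all of $X\setminus D$. Clearly $\overline\Omega$ is a remainder.

Fix a remainder $D$, and suppose $\gamma$ is known outside $D$. A \emph{test domain} is a domain $O\Subset X$ that meets $\partial D$. It then meets both $X\setminus D$ and the interior of $D$. A \emph{candidate} on $O$ is a positive analytic function $p$ defined near $\overline O$. For $t>0$ let
\begin{equation*}
\sigma_t:=\gamma\chi_{\Omega\setminus D}+p\chi_{D\cap O}+t\chi_{D\setminus O}.
\end{equation*}
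We say that $p$ passes the \emph{lower test} on $O$ if $\Lambda(\sigma_t)\geq\Lambda(\gamma)$ for some $t>0$, and the \emph{upper test} if $\Lambda(\sigma_t)\leq\Lambda(\gamma)$ for some $t>0$. Both tests involve known quantities only.

The next lemma adapts the duality argument of \cite{Geb} to irregular interfaces.

\begin{lemma}[Localized potentials]\label{lem:loc}
Let $\sigma=\sigma_t$, let $O'\subseteq O$ be a domain that meets $X\setminus D$, and let $E\Subset O'\cap\Omega$ be a ball contained in $D$. There is no constant $C$ such that
\begin{equation}\label{eq:loc}
\int_E\abs{\nabla u_f^\sigma}^2\,\di x\leq C\int_{D\setminus O'}\abs{\nabla u_f^\sigma}^2\,\di x\qquad\text{for all }f\in L^2_\diamond(\Gamma).
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi$ be a non-constant solution of $\nabla\cdot(p\nabla\psi)=0$ in a ball containing $\overline E$. It is analytic, so $F:=\chi_E\nabla\psi\neq0$. If \eqref{eq:loc} holds, the Riesz theorem gives an $L^2$ field $F'$, vanishing outside $D\setminus O'$, with $\int_\Omega(F-F')\cdot\nabla u_f^\sigma\,\di x=0$ for all $f$. Define $v\in H^1_\diamond(\Omega)$ by
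\begin{equation*}
\int_\Omega\sigma\nabla v\cdot\nabla\varphi\,\di x=\int_\Omega(F-F')\cdot\nabla\varphi\,\di x,\qquad\varphi\in H^1(\Omega).
\end{equation*}
Taking $\varphi=u_f^\sigma$ shows that $v|_\Gamma=0$. Extend $v$ by zero to $\Omega_0$. Since $D$ is a remainder, $v=0$ in $X\setminus D$. Therefore $\sigma\nabla v=p\nabla v$ almost everywhere in $O'$, and $\nabla\cdot(p\nabla v)=\nabla\cdot F$ there. Thus $v$ is analytic in the domain $O'\setminus\overline E$ and vanishes on an open part of it, hence on all of it. Testing with a cut-off of $\psi$ gives $\int_E\abs{\nabla\psi}^2\,\di x=\int_Ep\nabla v\cdot\nabla\psi\,\di x=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:onesided}
Let $p$ be a candidate on $O$.
\begin{enumerate}[(i)]
\item If $p\leq\gamma$ a.e.\ in $O\cap D$, then $p$ passes the lower test.
\item Let $O'\subseteq O$ be a domain that meets $X\setminus D$. If $p\geq\gamma$ a.e.\ in $O'\cap D$, strictly on a set of positive measure, then $p$ fails the lower test on $O$.
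\end{enumerate}
With the inequalities reversed, the same holds for the upper test.
\end{lemma}
\begin{proof}
For (i), use Lemma~\ref{lem:mono} with $t\leq\operatorname{ess\,inf}\gamma$. In (ii), $p-\gamma\geq c>0$ on some ball $E\Subset O'\cap\Omega_j$, where $\Omega_j\subset D$. If $\Lambda(\sigma_t)\geq\Lambda(\gamma)$, the right inequality of Lemma~\ref{lem:mono} implies \eqref{eq:loc}, which is impossible. For the upper test use $t\geq\operatorname{ess\,sup}\gamma$ and the left inequality.
\end{proof}

The last lemma takes the place of any smoothness assumption on the interfaces.

\begin{lemma}\label{lem:zero}
Let $G$ be open, non-empty and not dense in a domain $V\subseteq X$, let $Y:=V\cap\partial\overline G$, and let $h\not\equiv0$ be analytic in $V$. Some $x\in Y$ has a connected open neighborhood $V'\subseteq V$ such that $h$ has one strict sign in $V'\setminus\overline G$. If $h|_Y=0$, then $Y$ is an analytic hypersurface near one of its points.
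\end{lemma}
\begin{proof}
We may assume $h|_Y=0$. Let $m$ be the largest integer such that all derivatives of $h$ of order at most $m$ vanish on $Y$. There are $x\in Y$ and a derivative $\phi$ of order $m$ with $\nabla\phi(x)\neq0$. By (F2), near $x$ we have $Y=\{\phi=0\}$, with $\overline G$ on one side. Then $h=\phi^{m+1}\psi$ with $\psi$ analytic and $\psi(x)\neq0$.
\end{proof}

\section{Reconstruction of the interfaces}\label{sec:interfaces}

The two tests decide how far into $D$ a given candidate agrees with $\gamma$.

\begin{theorem}\label{thm:test}
A candidate $p$ passes both tests on $O$ if and only if $p=\gamma$ a.e.\ in $O\cap D$.
\end{theorem}
\begin{proof}
The ``if'' part is Lemma~\ref{lem:onesided}(i). Conversely, suppose $h:=(\gamma-p)\chi_D$ is not a.e.\ zero in $O$. Let $G$ be a component of $O\setminus\operatorname{ess\,supp}h$ that meets $X\setminus D$. Since $h$ is continuous on each piece, it has no zeros in some ball, so $G$ is not dense in $O$.

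By (F1) there is $x_0\in(O\cap\partial\overline G)\setminus J$. A small ball $V\subseteq O$ around $x_0$ meets at most two of the sets $\Omega_0,\Omega_1,\dots$, so
\begin{equation*}
h=h_i\chi_{\Omega_i}+h_j\chi_{\Omega_j}\quad\text{a.e.\ in }V,
\end{equation*}
with $h_i,h_j$ analytic in $V$. The open set $G\cap V$ meets one of the two sets, say $\Omega_i$, and therefore $h_i\equiv0$. Then $h_j\not\equiv0$, since otherwise $V\subseteq G$. It follows that $\Omega_j\cap V$ misses $G$, and hence $\overline G$.

Apply Lemma~\ref{lem:zero} to $h_j$ and $G\cap V$. In the resulting set $V'$ the function $h=h_j\chi_{\Omega_j}$ does not change sign. It is not a.e.\ zero there, because $V'\not\subseteq G$. By Lemma~\ref{lem:onesided}(ii) with $O':=G\cup V'$, one of the tests fails.
\end{proof}

\section{Reconstruction of the conductivity values}\label{sec:values}

When a correct candidate exists, it can be computed from one-dimensional problems.

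\begin{theorem}\label{thm:values}
Suppose $\gamma=g$ a.e.\ in $O\cap D$ for a candidate $g$ on $O$.
\begin{enumerate}[(i)]
\item If $g$ is constant, then $g=\max\{c>0\mid c\text{ passes the lower test on }O\}$. In general, for $y\in O\cap\partial D$,
\begin{equation}\label{eq:b0}
g(y)=\lim_{r\to0}\,\sup\{c>0\mid c\text{ passes the lower test on }B_r(y)\}.
\end{equation}
\item Let $M$ be a non-empty relatively open part of $O\cap\partial D$ that is an analytic hypersurface. Use normal coordinates $(y',s)$, with $y'\in M$ and $s\geq0$ in $D$, and expand $g=\sum_mb_m(y')s^m$. For $y\in M$ and $m\geq1$,
\begin{equation}\label{eq:bm}
b_m(y)=\lim_{r\to0}\,\sup\{c\in\R\mid p_c\text{ is a candidate passing the lower test on }B_r(y)\},
\end{equation}
where $p_c:=\sum_{l<m}b_l(y')s^l+cs^m$.
\item If there is no such $M$, then $g$ is the only analytic function in $O$ with the values \eqref{eq:b0}.
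\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:onesided}, on any test domain inside $O$ a constant $c$ passes if $c\leq\inf g$ and fails if $c>\sup g$. This gives (i). In (ii), $D$ lies locally on one side of $M$ by (F2), and $g-p_c=(b_m(y)-c+e)s^m$ in $B_r(y)$, where $\abs e\leq Cr$. For small $r$ the value $c=b_m(y)-Cr$ therefore gives a candidate that passes, while every candidate with $c>b_m(y)+Cr$ fails. For (iii), apply Lemma~\ref{lem:zero}, with $G$ the interior of $O\cap D$, to the difference of two such functions.
\end{proof}

\begin{remark}\label{rem:cont}
In both cases $g$ is singled out by countably many point values of $g$ and its derivatives, and recovering it from these is a linear problem. For small $\delta>0$, $g$ belongs to the Hilbert space of square integrable holomorphic functions on the $\delta$-neighborhood of $O$ in $\mathbb C^d$. The element of least norm matching the first $n$ data is found from a Gram system. It is the orthogonal projection of $g$ onto the span of the first $n$ representers, and so converges to $g$. For any $\delta$ that gives convergence the limit is $g$, so one may try $\delta=1,\frac12,\frac13,\dots$
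\end{remark}

\section{Monotonicity-based reconstruction of piecewise analytic conductivities}\label{sec:method}

Let $\mathcal O$ be the countable family of domains $O\Subset X$ that are finite unions of balls with rational centers and radii. Starting from $D_0:=\overline\Omega$, one round of the method is as follows.
\begin{enumerate}[(1)]
\item Let $D=D_k$ be given, with $\gamma$ known outside $D_k$.
\item For each $O\in\mathcal O$ that meets $\partial D_k$, apply the formulas of Theorem~\ref{thm:values}. Discard $O$ if they do not produce a candidate $p$ on $O$.
\item \emph{Accept} $O$ if $p$ passes both tests. In that case record $\gamma=p$ in $O\cap D_k$.
\item Remove all accepted domains from $D_k$, and let $D_{k+1}$ be the closure of the interior of what is left.
\end{enumerate}

\begin{theorem}\label{thm:recon}
Let $d\geq2$, and let $\gamma$ be piecewise analytic and satisfy Assumption~\ref{assump}. The recorded values are correct almost everywhere, and each piece is completely recovered after finitely many rounds. If there are $N<\infty$ pieces, then $D_N=\emptyset$.
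\end{theorem}
\begin{proof}
Assume inductively that $D_k$ is a remainder. By Theorems~\ref{thm:test} and~\ref{thm:values}, $O$ is accepted exactly when $\gamma$ agrees a.e.\ in $O\cap D_k$ with some candidate, and $p$ is then that candidate.

Let an accepted $O$ meet a piece $\Omega_j\subset D_k$, and let $y\in\Omega_j$. Choose $O_1\in\mathcal O$ with $y\in O_1\Subset\Omega_j$ and $O_1\cap O\neq\emptyset$. The germs of $p$ and $g_j$ agree on $\overline O\cap\Omega_j$, so together they form a candidate on $O\cup O_1$, and this domain is accepted too. Thus each piece in $D_k$ is either covered or missed by the accepted domains, and $D_{k+1}$ is the closure of the union of the pieces that are missed.

To see that $D_{k+1}$ is a remainder, let $v$ be a solution in $X\setminus D_{k+1}$ that vanishes in $\Omega_0$. It vanishes in $X\setminus D_k$. In an accepted $O$ it therefore solves $\nabla\cdot(p\nabla v)=0$, and vanishes by analyticity. These sets cover $X\setminus D_{k+1}$ up to a null set, which completes the induction.

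Let $G$ be the union of $\Omega_0$ and all pieces that are eventually recovered, and suppose some piece is left over. By (F1), applied in the component of $X$ containing $\Omega$, there is $x\in(X\cap\partial\overline G)\setminus J$. All small balls containing $x$ meet exactly two of the sets $\Omega_0,\Omega_1,\dots$, namely some $\Omega_i\subseteq G$ and some $\Omega_j\not\subseteq G$. Once $\Omega_i\cap D_k=\emptyset$, such a rational ball is accepted with $p=g_j$, a contradiction.

Finally, a round that recovers no piece leaves $D_k$ unchanged forever, so it can only occur when $D_k=\emptyset$. This gives the last assertion.
\end{proof}

\begin{remark}
If $\gamma$ is known to be piecewise constant, step (2) is a single bisection in $c$, and no analytic continuation is needed. If bounds $\beta_{\rm L}\leq\gamma\leq\beta_{\rm U}$ are known, one can fix $t=\beta_{\rm L}$ in the lower test and $t=\beta_{\rm U}$ in the upper test. The method assumes exact data, and we make no claim about stability.
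\end{remark}

\section{Non-uniqueness when the junctions are unrestricted}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $d\geq3$ and $\Gamma=\partial\Omega$, and let $B_*\Subset\Omega$ be a ball. There are countably many disjoint convex domains $\Omega_j\subset B_*$, covering $B_*$ up to a null set, and $\gamma,\tilde\gamma\in L^\infty_+(\Omega)$ such that:
\begin{enumerate}[(i)]
\item $\gamma$ and $\tilde\gamma$ are constant on each $\Omega_j$, and equal to the same constant on $\Omega\setminus\overline{B_*}$;
\item $\gamma$ takes only two values;
\item $\gamma\neq\tilde\gamma$ on some $\Omega_j$, but $\Lambda(\gamma)=\Lambda(\tilde\gamma)$.
\end{enumerate}
\end{theorem}

We will have $\tilde\gamma=\rho^2\gamma$. The building block is a ball, called a cell, with a piecewise constant core surrounded by a thin anisotropic shell. Sources in the shell make $\rho$ constant on the core without affecting the ND map. Like the coated spheres of \cite{HS}, a cell does not disturb an applied affine potential. We can therefore keep inserting smaller cells, also into earlier shells, until the cores fill $B_*$. Thin shells are what keeps the ellipticity constants bounded in this process.

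\subsection{Notation and local lemmas}

A \emph{tensor} of \emph{contrast} at most $\kappa$ is a measurable symmetric matrix field with $\kappa^{-1}I\leq A\leq\kappa I$. Its ND map is defined as before. The \emph{source} of $u\in H^1_{\rm loc}$ is $-\nabla\cdot(A\nabla u)$, and $u$ is a \emph{solution} where its source vanishes. \emph{Almost smooth} means smooth on an open set of full measure. An almost smooth bi-Lipschitz map $\Psi$ carries $A$ to $(D\Psi\,A\,D\Psi^{\rm T}/\abs{\det D\Psi})\circ\Psi^{-1}$, and carries solutions and sources along. We write $B_r:=B_r(0)$.

We use the continuity of solutions, the maximum principle and Schauder estimates \cite{GT}, and strong unique continuation for smooth tensors \cite{Aro}. We also need these properties of $H$-convergence for sequences of bounded contrast \cite[Chapter~1]{All}, \cite{Tar}. It is metrizable, compact and local, and is unaffected by changes that tend to zero in measure. If $A_n$ $H$-converges to $A$, then solutions of a fixed Dirichlet problem converge weakly in $H^1$, and $A_n\nabla u_n\rightharpoonup A\nabla u$ whenever solutions $u_n$ converge weakly to $u$.

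For vectors with $E\cdot F>0$ put
\begin{equation*}
S(E,F):=\frac{F\otimes F}{E\cdot F}+I-\frac{E\otimes E}{\abs E^2}.
\end{equation*}
This matrix is positive definite, $S(E,F)E=F$, and $S(E,E)=I$. By homogeneity and compactness, its contrast is bounded in terms of $c$ when $E\cdot F\geq c(\abs E^2+\abs F^2)$.

Let $\cW$ be a family of continuous $H^1$ functions supported in a fixed compact subset of a ball $B$. We say that $\cW$ \emph{pins} a compact set $K\subset B$ if the sources of its members are finite signed measures on $K$, and every function in $C(K)$ annihilated by all of them is constant. The next lemma is a local form of the transformation in \cite{OAI}; see also \cite{DKN}.

\begin{lemma}\label{lem:factor}
Let $A$ be a tensor in $\Omega$, let $\cW$ pin $K$ in $B\Subset\Omega$, and let $w\in\cW$. If $\rho,\rho+w\in L^\infty_+(\Omega)$ and $\rho$ is a solution in $B$, then $\Lambda((\rho+w)^2A)=\Lambda(\rho^2A)$.
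\end{lemma}
\begin{proof}
If $u$ is a solution in $B$ and $W\in\cW$ has source $m$, then $\int u\,\di m=\int A\nabla W\cdot\nabla u\,\di x=0$. So every solution is constant on $K$.

Let $v$ be a potential for $\rho^2A$. By the product rule $\rho v$ is a solution for $A$ in $B$. So is $\rho$, and hence $v$ has a constant value $v_*$ on $K$. Put $u:=\rho(v-v_*)$ and $\tilde v:=v_*+u/(\rho+w)$. In $B$,
\begin{equation*}
(\rho+w)^2A\nabla\tilde v=(\rho+w)A\nabla u-uA\nabla(\rho+w).
\end{equation*}
The divergence of this field is $u$ times the source of $w$, which is zero since $u|_K=0$. As $\tilde v=v$ outside $\operatorname{supp}w$, it is the potential for $(\rho+w)^2A$ with the same Cauchy data.
\end{proof}

A \emph{chart} is a diffeomorphism $U$, defined on an open set where $A$ is smooth, whose components are solutions. Where $A$ is smooth there are local solutions with any prescribed gradient at a point, so solutions with independent gradients can be completed to a chart. In the coordinates $y=U(x)$ the tensor becomes a divergence-free symmetric matrix $\hat A$, and the equation reads $\hat A:D^2u=0$. A family $\cF$ is \emph{charted} at $x$ if, in a neighborhood of $x$, all its members are affine functions of one chart.

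\begin{lemma}\label{lem:chart}
Suppose that, near almost every point of an open set, $A$ is smooth and $\cF$ consists of solutions spanning at most two dimensions modulo constants.
\begin{enumerate}[(i)]
\item $\cF$ is charted almost everywhere.
\item After an arbitrarily small change of $A$ in $L^\infty$, which preserves the sources of $\cF$, the family $\cF\cup\{z\}$ is charted a.e.\ in every open subset on which $z$ is a solution. The change is made only where two members of $\cF$ have independent gradients.
\end{enumerate}
\end{lemma}
\begin{proof}
A smooth function is flat, that is, vanishes to infinite order, at every density point of its zero set.

(i) Let $u,v$ span $\cF$ locally. By strong unique continuation, each is constant near almost every one of its critical points. So we may assume $\nabla u\neq0$ and take a chart with $y_1=u$. If $\partial_jv\neq0$ for some $j\geq2$, replace $y_j$ by $v$. At a density point of $\{\partial_jv=0\text{ for all }j\geq2\}$ these derivatives are flat, and by the equation so is $\partial_1^2v$. Then $v$ is affine nearby, by strong unique continuation.

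(ii) Where $\cF$ spans at most one dimension, (i) applies. Cover almost all of the remaining charted points by disjoint coordinate balls in which $\cF\subseteq\operatorname{span}\{1,y_1,y_2\}$. In such a ball, normalized to $\abs y<1$, let $\psi$ be $\exp(-1/(1-\abs y^2))$ times a polynomial, chosen so that $\psi=y_1^2+y_3y_1y_2+y_3^2y_2^2+O(\abs y^5)$. Add $\epsilon M$ to the upper left $2\times2$ block of $\hat A$, where
\begin{equation*}
M:=\begin{pmatrix}\partial_2^2\psi&-\partial_1\partial_2\psi\\-\partial_1\partial_2\psi&\partial_1^2\psi\end{pmatrix},
\end{equation*}
and call the new block $P$. The zero extension of $M$ is divergence-free, so no source is created. The determinant of $(P,\partial_3P,\partial_3^2P)$, in the three-dimensional space of symmetric $2\times 2$ matrices, is a cubic in $\epsilon$. Its leading coefficient is analytic and non-zero at $y=0$. By Fubini's theorem there are arbitrarily small $\epsilon$ for which the determinant is non-zero a.e.

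Let $z$ be a solution. If $\partial_jz\neq0$ for some $j\geq3$, replace $y_j$ by $z$. At a density point of $\{\partial_jz=0\text{ for all }j\geq3\}$, let $Z$ be the Hessian of $z$ in $(y_1,y_2)$. Then $P:Z$ and $\partial_3Z$ are flat, and hence so are $\partial_3P:Z$ and $\partial_3^2P:Z$. If the determinant is non-zero, $Z$ is flat, and $z$ is affine nearby.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $N=\{r_1\leq\abs x\leq r_2\}$, and let $\eta$ be smooth, $0$ near $\overline{B_{r_1}}$ and $1$ near $\R^d\setminus B_{r_2}$. Let $U_n^\pm$ be $\R^d$-valued solutions near $\overline{B_{r_2}}$ for tensors $A_n^\pm$. Suppose $(A_n^\pm,U_n^\pm)\to(A_0,\id)$ in $C^\infty(N)$, where $A_0$ is a constant tensor. Then, for large $n$,
\begin{equation*}
U_n:=(1-\eta)U_n^-+\eta U_n^+
\end{equation*}
is a solution for a tensor $A_n$ that equals $A_n^-$ near $\overline{B_{r_1}}$, equals $A_n^+$ near and outside $\partial B_{r_2}$, and tends to $A_0$ in $C^\infty(N)$.
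\end{lemma}
\begin{proof}
Start from $(1-\eta)A_n^-+\eta A_n^+$. The sources $f^i$ of the components $u^i$ of $U_n$ are supported in $\operatorname{supp}\nabla\eta$ and tend to zero in $C^\infty$. For each of the two given systems, the fields $A\nabla u^i$ and $u^jA\nabla u^i-u^iA\nabla u^j$ are divergence-free in the whole ball, so they have no net flux through the boundary spheres of $N$. Hence $\int f^i\,\di x=0$ and $\int(u^jf^i-u^if^j)\,\di x=0$.

For large $n$, use $y=U_n(x)$ as coordinates on $N$ and transform $f^i$ as a density. It suffices to add to the tensor a small symmetric matrix $H$, supported in a fixed smaller annulus, with $\partial_jH^{ij}=f^i$; repeated indices are summed. On mean-free test functions in an annulus the divergence has a continuous linear right inverse with compactly supported values. So we can solve $\partial_jM^{ij}=f^i$. Since $\int M^{ij}\,\di y=-\int y_jf^i\,\di y$ is symmetric, we can also solve $\partial_kT^{ijk}=\frac12(M^{ij}-M^{ji})$ with $T^{ijk}=-T^{jik}$. Now use the Belinfante symmetrization
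\begin{equation*}
H^{ij}:=M^{ij}-\partial_k(T^{ijk}-T^{ikj}-T^{jki}).
\end{equation*}
This matrix is symmetric and tends to zero in $C^\infty$. It has the same divergence as $M$, because the bracket is antisymmetric in $j,k$.
\end{proof}

\subsection{Sources in a thin shell}

Let $Q:=[0,\pi]^{d-1}$ and $\mathbb T_k:=(\R/2k\pi\mathbb Z)^{d-1}$. Two copies of $kQ$ glued along their boundaries form the quotient of $\mathbb T_k$ by the group $\mathcal G$ of sign changes in an even number of coordinates. Solutions on a doubled cylinder over $kQ$ thus correspond to $\mathcal G$-invariant solutions on the cylinder over $\mathbb T_k$, as one sees by averaging test functions.

\begin{proposition}\label{prop:shell}
There is $\kappa=\kappa(d)$ with the following property. For arbitrarily small $h>0$ there are a tensor $A$ of contrast at most $\kappa$ on $\Sigma:=\{1-h<\abs x<1+h\}$, a compact set $K\subset\Sigma$, a function $W$ and a family $\cW'$ such that:
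\begin{enumerate}[(i)]
\item the members of $\cW'\cup\{W\}$ are constant in $B_{1-h}$, vanish outside $B_{1+h}$, and pin $K$ in $B_2$;
\item $\cW'\cup\{W,z\}$ is charted a.e.\ in every open subset of $\Sigma$ on which $z$ is a solution;
\item a concentric subshell disjoint from $K$, the \emph{collar}, is an almost smooth bi-Lipschitz image of $(\mathbb T_k/\mathcal G)\times(5,6)$ for some $k$, with the last coordinate $t$ increasing outwards. In these coordinates $A$ is a constant multiple of $I$, $W-e^{-t}\cos x_1$ is constant, and the members of $\cW'$ vanish.
\end{enumerate}
\end{proposition}

Step~1 of the proof is a version of Miller's frequency-doubling construction \cite{Mil}. Steps~2 and~3 follow the branching scheme of \cite{OAI}, with a different block. Step~4 makes the shell thin.

\begin{proof}
Until the final reflection, all equations include the no-flux condition on lateral boundaries. Primes on $\nabla$ and $\Delta$ refer to the cross-sectional variable $x$. Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

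\emph{Step 1: a mode that vanishes after a finite distance.} For $T\geq1$ let $L:=T+15$. Choose a smooth $\lambda$ with $0\leq\lambda'\leq\frac18$, equal to $\frac12$ for $t\leq T+1$ and to $2$ for $t\geq L-1$. Then $\beta:=(\lambda^2-\lambda')/4\in[\frac1{32},1]$. On $Q\times[0,L]$ put
\begin{equation*}
\omega:=f(t)\cos x_1+g(t)\cos2x_2,\qquad f:=\chi(t-T)e^{-t},\qquad g:=\epsilon(1-\chi(t))e^{-\int_0^t\lambda}.
\end{equation*}
With $r_1:=f''-f$ and $r_2:=g''-4\beta g$, define a field in the $(x_1,x_2)$-plane by
\begin{align*}
F':=(\partial_1\omega,\beta\partial_2\omega)&-r_1\sin2x_2\,(2\sin x_1\sin2x_2,\tfrac12\cos x_1\cos2x_2)\\
&-r_2\sin x_1\,(\cos x_1\cos2x_2,\sin x_1\sin2x_2).
\end{align*}
The two subtracted terms have divergence $r_1\cos x_1$ and $r_2\cos2x_2$, so $\partial_t^2\omega+\nabla'\cdot F'=0$. The function $r_2$ is supported in $[0,1]$, where $\abs{r_2}\leq C\epsilon f$. The function $r_1$ is supported in $[T,T+1]$, where $\abs{r_1}\leq C\epsilon^{-1}e^{-T/2}g$. Moreover $\abs{\nabla'\omega}^2=f^2\sin^2x_1+4g^2\sin^22x_2$. Fix $\epsilon<\frac14$ small and then $T$ large, so that the subtracted terms have total length at most $\abs{\nabla'\omega}/64$. Then the $(d-1)\times(d-1)$ matrix $A':=S(\nabla'\omega,F')$ is an almost smooth tensor. Both $\omega$ and $t$ are solutions for $\operatorname{diag}(A',1)$.

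At $t=0$ the function $\omega$ joins $e^{-t}\cos x_1$ smoothly. Near $t=L$ it equals $qe^{-2(t-L)}\cos2x_2$, with $0<q<\frac14$. Continue it to $[L,\frac32L]$ as $q\,\omega(2x_2,2x_1,2(t-L))$, with the correspondingly transformed tensor, and repeat. The gradient at the $j$th stage is $O((2q)^j)$. We obtain a Lipschitz solution that vanishes for $t\geq2L$, where we put $A'=I$. We call this the \emph{cascade}. For each $n=4^j$, at the end of some stage it has the Cauchy data of a positive multiple of $e^{-nt}\cos nx_1$.

\emph{Step 2: a block with three ends.} In the half-plane $\operatorname{Im}\zeta\geq0$ consider the span $\mathcal V$ of $\log\abs\zeta$ and $\log\abs{1-\zeta}$. Near $0$, $1$ and $\infty$ introduce coordinates by writing $\zeta$, $1-\bar\zeta$ and $1/\bar\zeta$, respectively, as $e^{-t+ix_1}$ with $t\geq1$. In each of these three ends, $\mathcal V$ is spanned by $t$ and $\sum_{n\geq1}n^{-1}e^{-nt}\cos nx_1$. Take the product with $[0,\pi]^{d-2}$. Use the identity tensor in the coordinates $(x,t)$ on the ends, and in the original coordinates elsewhere. By conformal invariance in the plane, the members of $\mathcal V$ are solutions.

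In each end, multiply the terms with $n\geq2$ by $\chi(t-t_0)$ and call the new sum $\omega_0$. Replace the first diagonal entry of the tensor by $-(\int_0^{x_1}\partial_t^2\omega_0)/\partial_1\omega_0$. Since $\abs{\sin nx_1}\leq n\sin x_1$, this entry is $1+O(e^{-t_0})$. For large $t_0$ we obtain a tensor for which $\omega_0$ and $t$ are solutions. Put $s:=t-t_0-1-2L$, run the cascade on $-2L\leq s\leq0$, and cut the end off at $s=1$.

The result is a compact body $Y$ with end faces $E_0,E_1,E_2$, each a copy of $Q$. On $0\leq s\leq1$ the modified members of $\mathcal V$ are affine in $s$, and their triples of slopes fill the plane of vectors with sum zero. So for each $a=(a_0,a_1,a_2)$ in that plane there is a Lipschitz function $V_a$, constant on each $E_i$ and zero on $E_0$, with
\begin{equation}\label{eq:block}
\int_YA\nabla V_a\cdot\nabla\varphi=\sum_{i=0}^2\frac{a_i}{\abs Q}\int_{E_i}\varphi\,\di x,\qquad\varphi\in H^1(Y).
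\end{equation}

\emph{Step 3: a Cantor set.} Let $R:=\prod_{i=1}^{d-1}[-2^{i/(d-1)},2^{i/(d-1)}]\times[0,1]$. Its bottom face is the \emph{base}, and the other faces form the \emph{cap}. The base splits into two boxes similar to itself with ratio $2^{-1/(d-1)}$. Fix $r$ with $2^{-1/(d-2)}<r<2^{-1/(d-1)}$. There are similarities $T_1,T_2$ of ratio $r$ that map the base into itself and map $R$ onto disjoint subsets of $R$ missing the cap. Let $T_0:=\id$. Fix a piecewise linear (PL) homeomorphism $\theta$ from $Q$ onto the cap, and let $\mu$ be the image of normalized Lebesgue measure.

The closure $M$ of $R\setminus(T_1R\cup T_2R)$ is a PL ball. The body $Y$ is a curvilinear hexagon times a cube. It can be identified with a convex polyhedron by an almost smooth bi-Lipschitz map that is affine in $x$ on each $E_i$. By the disc theorem \cite[Chapter~3]{RS}, two orientation-preserving PL embeddings of three disjoint $(d-1)$-discs in a $(d-1)$-sphere differ by a PL homeomorphism, and this extends to the ball by coning. So there is an almost smooth bi-Lipschitz map $Y\to M$ that equals $T_i\circ\theta$ on $E_i$, up to a reflection of $Q$. Transfer $A$ and $V_a$ to $M$. Extend $V_a$ by constants to $T_1R$ and $T_2R$, and by zero beyond the cap.

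For a word $\alpha$ of length $\abs\alpha\geq0$ in the letters $1,2$, let $T_\alpha$ be the corresponding composition. Give $T_\alpha M$ the rotated copy of $A$, which has the same contrast. This defines $A$ on $R$ outside a Cantor set $K$ in the base. By \eqref{eq:block}, the function $V_{\alpha,a}:=r^{(2-d)\abs\alpha}V_a\circ T_\alpha^{-1}$ has source $\sum_ia_i(T_\alpha T_i)_*\mu$. With $a^*:=(-1,\frac12,\frac12)$ put
\begin{equation*}
W_\alpha:=V_{\alpha,(0,1,-1)}+\sum_{n\geq0}2^{-n}\sum_{\abs\nu=n}(V_{\alpha1\nu,a^*}-V_{\alpha2\nu,a^*}).
\end{equation*}
For fixed $n$ the summands have disjoint supports. Hence the supremum and the energy of the $n$th term are both $O((2r^{d-2})^{-n})$. Since $2r^{d-2}>1$, the series converges uniformly and in $H^1$. The sources telescope, so $W_\alpha$ has source $m_{\alpha1}-m_{\alpha2}$, where $m_\alpha$ is the self-similar probability measure on $T_\alpha K$ with $m_\alpha=\frac12(m_{\alpha1}+m_{\alpha2})$.

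A continuous function annihilated by all these sources has the same mean for every $m_\alpha$, so it is constant on $K$. Note also that $W_\alpha$ vanishes outside $T_\alpha R$, and that in each block all the $W_\alpha$ together span at most two dimensions modulo constants.

\emph{Step 4: spreading $W_\emptyset$ over a wide slab.} Let $k\geq2$ be an integer. Place $R$ isometrically in $kQ\times(-3,3)$, with its base on a lateral face and away from the other faces. Outside $R$, give the cylinder $kQ\times\R$ the identity tensor. The \emph{neck} is the part $0\leq s\leq1$ of the end of $M$ next to the cap of $R$. Let $Z$ be the union of the neck and $(kQ\times\R)\setminus R$. For a mean-free cosine polynomial $\phi$ on $Q$, let $v_\phi$ be the finite-energy solution in $Z$, unique up to a constant, with flux $\phi$ through $\{s=0\}$ and no flux elsewhere.

Let $Z_\infty:=kQ\times\{\abs t>3\}$. Let $\mathcal H$ consist of the finite-energy functions on $Z_\infty$ that are orthogonal, in energy, to all those vanishing on $\abs t=3$. We claim that the restrictions of the $v_\phi$ are dense in $\mathcal H$ in energy. Let $\psi\in\mathcal H$ be orthogonal to them, and solve
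\begin{equation*}
\int_ZA\nabla v\cdot\nabla\varphi=\int_{Z_\infty}\nabla\psi\cdot\nabla\varphi\qquad\text{for all $\varphi$ of finite energy in }Z.
\end{equation*}
Taking $\varphi=v_\phi$ shows that $v$ is constant, say zero, on $\{s=0\}$, where it also has no flux. By unique continuation for harmonic functions, $v$ vanishes in the neck, and then in all of $Z\setminus Z_\infty$. Taking for $\varphi$ an extension of $\psi$ gives $\int_{Z_\infty}\abs{\nabla\psi}^2=\int_{Z_\infty}\nabla v\cdot\nabla\psi=0$. This proves the claim. We may thus fix $\phi$ with $v_\phi$ as close as we wish to $e^{-\abs t}\cos x_1\in\mathcal H$.

For $n=4^j$ let $v^n:=v_{\phi+n^2\cos nx_1}$. Cutting off $ne^{-ns}\cos nx_1$ in $\frac34\leq s\leq1$ creates a mean-free source that is exponentially small in $n$. Hence $\nabla v^n\to\nabla v_\phi$ in $L^2(Z_\infty)$. After normalizing constants we also get
\begin{equation*}
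v^n=ne^{-ns}\cos nx_1+V_n\qquad\text{for }0\leq s\leq\tfrac12,
\end{equation*}
where $V_n$ is harmonic, has flux $\phi$ at $s=0$, and is bounded in $C^\infty$ uniformly in $n$. Here regularity up to the lateral faces follows by reflection.

We now remove the error terms. If $V$ is harmonic on a section of a cylinder, with zero net flux through the cross-sections, and $\eta=\eta(t)$, then
\begin{equation}\label{eq:cut}
F_\eta(V):=\eta\nabla V-\eta'\,\nabla'(\Delta')^{-1}\partial_tV
\end{equation}
is divergence-free and has no lateral flux. So if $u$ is harmonic, $u+\eta V$ is a solution for the tensor $S(\nabla u+\nabla(\eta V),\nabla u+F_\eta(V))$. Its contrast is at most $2$ when $\nabla(\eta V)$ and $F_\eta(V)$ are small enough compared with $\abs{\nabla u}$. We apply this in two places.
\begin{itemize}
\item On $4\leq\abs t\leq5$ take $u=e^{-\abs t}\cos x_1$ plus a constant on each side. Here $\abs{\nabla u}\geq e^{-5}$, while $v^n-u$ is as small as we wish in $C^\infty$. The modified function equals $u$ for $\abs t\geq5$.
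\item On $0\leq s\leq1/n$ take $u=ne^{-ns}\cos nx_1$, $V=V_n$ and $\eta=1-\chi(ns)$. Here $\abs{\nabla u}\geq n^2/e$, while the errors are $O(n)$. The modified function has the Cauchy data of $u$ at $s=0$.
\end{itemize}
Fix a large $n$. On $6\leq\abs t\leq6+2L$ run the cascade outwards, so that the function becomes constant on each side. On the part $-2L\leq s\leq0$ behind the neck, replace the full cascade by its stages up to frequency $n$. Shift these so that they end at $s=0$, and precede them by the pure mode $e^{-s}\cos x_1$. At $s=-2L$ this matches a non-zero multiple of $W_\emptyset$ plus a constant, because $W_\emptyset$ has no net flux through that end. Use that function in the rest of $R$.

Call the resulting function $W$, normalized to vanish at $t=6+2L$, and let $\cW':=\{W_\alpha\mid\alpha\neq\emptyset\}$. The source of $W$ is a non-zero multiple of $m_1-m_2$. The members of $\cW'$ vanish wherever the tensor was modified. The contrast is bounded independently of $k$, $\phi$ and $n$.

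Finally, let $\vartheta$ be an almost smooth bi-Lipschitz map of $Q$ onto a closed unit hemisphere. For large $k$ the map $(x,t)\mapsto(1+t/k)\vartheta(x/k)$ takes the slab $\abs t<6+2L$ onto half of $\Sigma$, with $h=(6+2L)/k$. It is $1/k$ times a uniformly bi-Lipschitz map. So the transferred tensor, multiplied by $k^{2-d}$, has contrast bounded independently of $k$. Even reflection in the equatorial plane gives (i) and (iii), and Lemma~\ref{lem:chart}(ii) gives (ii).
\end{proof}

\subsection{Cells}

Let $\cK$ be the open set of symmetric matrices with spectrum in $((4\kappa)^{-1},4\kappa)$. There are $0<a<b$ such that every $A_0\in\cK$ is an $H$-limit of scalar conductivities with values in $\{a,b\}$. Indeed, sequential laminates realize every $A_0$ with
\begin{equation*}
\tau(A_0-aI)^{-1}=(b-a)^{-1}I+(1-\tau)a^{-1}P,\qquad0<\tau<1,\quad P\geq0,\quad\operatorname{tr}P=1;
\end{equation*}
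see \cite[Section~2.2]{All}. For $a=(8\kappa)^{-1}$ the trace of this identity determines $\tau$, and the two inequalities then hold throughout $\cK$ once $b$ is large. By approximation in measure, the scalar conductivities can be taken constant on the cubes of a grid. We call these \emph{grid conductivities}.

A ball $B$ is \emph{neutral} if, in $B$ near $\partial B$, the tensor is a constant element of $\cK$ and the solution in $B$ with boundary values $\id$ equals $\id$.

\begin{definition}
A \emph{cell} is a neutral ball $B$ with a concentric smaller ball of at least half its radius, the \emph{core}, and with functions $z_B,w_B$ and a family $\cW_B$ such that:
\begin{enumerate}[(i)]
\item $z_B$ is a solution in $B$ that is affine near $\partial B$;
\item $\cW_B$ pins a compact set in $B$, and $w_B\in\cW_B$;
\item on the core, the tensor is a grid conductivity and $z_B+w_B$ is constant.
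\end{enumerate}
We write $\cF_B:=\cW_B\cup\{z_B\}$.
\end{definition}

\begin{proposition}\label{prop:cell}
Let $A_0\in\cK$ and let $z_0$ be affine. There is a tensor $A$ on $\R^d$ for which $B=B_4$ is a cell, with $A=A_0$ and $z_B=z_0$ outside $B_3$. Almost everywhere in $B$ outside the core, $A\in\cK$ and $\cF_B$ is charted. If $z_0=1$, we can have $w_B\neq0$ on the core.
\end{proposition}
\begin{proof}
Take the tensor of Proposition~\ref{prop:shell} in $\Sigma$, a grid conductivity in the core $B_{1-h}$, and $A_0$ outside $B_{1+h}$. Let $\eta$ be a smooth function of the collar coordinate $t$, with $\nabla\eta$ compactly supported in the collar, extended by $0$ inside and by $1$ outside. We first adjust the tensor in the collar so that $W+\epsilon\eta z$ is a solution there, where $z$ is the solution in $B_4$ with boundary values $z_0$ for the \emph{adjusted} tensor.

Work on $\mathbb T_k\times(5,6)$, and divide out the constant factor in the tensor. Let $\mathcal C$ be the closed convex set of $\mathcal G$-invariant tensors $\hat A$ with $\lVert\hat A-I\rVert_{C^{0,1/2}}\leq\frac12$. Each $\hat A\in\mathcal C$ determines a function $z$. By the energy and Schauder estimates, $z$ is bounded in $C^{1,1/2}$ near $\operatorname{supp}\nabla\eta$, and depends continuously on $\hat A$ in that norm. Testing its equation with $1-\eta$ shows that $g:=\nabla\eta\cdot\hat A\nabla z$ is mean-free.

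Solve $\Delta\psi=g$ with finite energy on $\mathbb T_k\times\R$, and cut off $\nabla\psi$ on both sides of $\operatorname{supp}\nabla\eta$ by \eqref{eq:cut}. This gives an invariant field $\mathcal Rg$ with divergence $g$ and fixed compact support in the collar. The linear operator $\mathcal R$ is bounded from $C^{m,1/2}$ to $C^{m+1,1/2}$ for each $m\geq0$. Consider
\begin{equation*}
\Phi(\hat A):=S(\nabla W+\epsilon z\nabla\eta,\ \nabla W-\epsilon\mathcal Rg).
\end{equation*}
Since $\abs{\nabla W}\geq e^{-6}$, we have $\Phi(\hat A)-I=O(\epsilon)$ in $C^{1,1/2}$, uniformly on $\mathcal C$. For small $\epsilon>0$, $\Phi$ is therefore a continuous compact map of $\mathcal C$ into itself, and Schauder's theorem gives a fixed point $\hat A$. It is smooth, because $\Phi$ gains one derivative, and it equals $I$ near the ends of the collar. Moreover,
\begin{equation*}
\nabla\cdot\bigl(\hat A\nabla(W+\epsilon\eta z)\bigr)=\nabla\cdot(\nabla W-\epsilon\mathcal Rg)+\epsilon\nabla\cdot(\eta\hat A\nabla z)=-\epsilon g+\epsilon g=0.
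\end{equation*}
Call the adjusted tensor $A^-$. Its contrast in $\Sigma$ is at most $2\kappa$. Put
\begin{equation*}
w:=\epsilon^{-1}W-(1-\eta)z.
\end{equation*}
This function vanishes outside $B_{1+h}$, and its source is $\epsilon^{-1}$ times the original source of $W$. So $\cW_B:=\cW'\cup\{w\}$ pins $K$. On the core, $z+w=\epsilon^{-1}W$ is constant. If $z_0=1$, then $w\neq0$ on the core for all but at most one $\epsilon$.

It remains to make $B_4$ neutral. Perform the construction along a sequence with $h\to0$ and with grid conductivities that $H$-converge to $A_0$. The shells have bounded contrast and vanishing volume, so $A^-$ $H$-converges to $A_0$. The solutions $U^-$ in $B_4$ with boundary values $\id$ thus converge weakly to $\id$. By interior regularity they converge in $C^\infty$ on $2\leq\abs x\leq3$. Far out in the sequence, glue $(A^-,U^-)$ to $(A_0,\id)$ on this annulus by Lemma~\ref{lem:glue}, obtaining $(A,U)$. Put $z_B:=z_0\circ U$ and $w_B:=w$. Nothing has changed in $B_2$, so $B_4$ is a cell.

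In $\Sigma$ outside the collar, $\cF_B$ is charted a.e.\ by Proposition~\ref{prop:shell}(ii). In the collar and outside $B_{1+h}$ its only non-zero members are $z_B$ and $w_B$, so Lemma~\ref{lem:chart}(i) applies.
\end{proof}

\subsection{Filling a ball with cores}

A \emph{configuration} is a tensor $A$ on $\Omega$, equal to $aI$ outside $B_*$, together with a finite tree of cells with root $B_*$. The children of a cell $B$ have disjoint closures, contained in $B$ and disjoint from its closed core. The \emph{free part} of $B$ is what remains of $B$ after removing its closed core and closed children. For each cell $B$ we require:
\begin{enumerate}[(C1)]
\item in each child $B'$, the members of $\cF_B$ are solutions that are affine near $\partial B'$, and $z_{B'}=z_B+w_B$;
\item a.e.\ in the free part of $B$, $A\in\cK$ and $\cF_B$ is charted;
\item $\abs{w_B}\leq2^{-l-2}$, where $l\geq0$ is the generation of $B$.
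\end{enumerate}
We also require $z_{B_*}=1$, and $w_{B_*}\neq0$ on the core of $B_*$. All configurations obey one bound on the contrast. Proposition~\ref{prop:cell} gives a configuration with a single cell, after rescaling and multiplying $w_B$ by a small constant.

\begin{lemma}\label{lem:insert}
Let $B$ be a cell of a configuration. One can give $B$ finitely many new children whose cores fill at least the fraction $\frac12 12^{-d}$ of its free part. On each old core, the tensor and the constant $z+w$ of that cell are unchanged.
\end{lemma}
\begin{proof}
By (C2) and Vitali's theorem, there are finitely many disjoint balls, compactly contained in the free part of $B$ and filling more than half of it, such that near the closure of each $A\in\cK$ and all members of $\cF_B$ are affine in one chart $U$.

\emph{Inserting one cell.} Let $x_0$ lie in one of these balls, and let $A_0:=A(x_0)$. Normalize $U$ by an affine map so that $U(x_0)=0$ and $DU(x_0)=I$. As $r\to0$,
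\begin{equation*}
\bigl(A(x_0+r\,\cdot),\ r^{-1}U(x_0+r\,\cdot)\bigr)\to(A_0,\id)\quad\text{in }C^\infty(\overline{B_7}).
\end{equation*}
Take the cell of Proposition~\ref{prop:cell} for $A_0$ and $z_0(y):=\nabla(z_B+w_B)(x_0)\cdot y$. By neutrality it carries an $\R^d$-valued solution equal to $\id$ outside $B_4$. For all small $r$, Lemma~\ref{lem:glue} joins this inner system to the rescaled outer one on $5\leq\abs y\leq6$.

Scale back, and redefine each member of $\cF_B$ in $B_{6r}(x_0)$ as the same affine function of the new $U$. No source changes. The ball $B':=B_{4r}(x_0)$ is a cell, with $z_{B'}:=z_B+w_B$ and $w_{B'}(x):=rw((x-x_0)/r)$, where $w$ belongs to the model cell. For small $r$, (C2) holds for $B$ and $B'$, and (C3) holds for $B'$.

\emph{Inserting many cells.} For each $n$, use Vitali's theorem to do this in finitely many disjoint balls $B_{6r}(x_0)$ with $r<1/n$, compactly contained in the chart balls and filling at least half of the free part. The new cores then have the required volume. We claim that the resulting tensors $A_n$ $H$-converge to $A$.

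In a chart ball the modified maps $U_n$ are bounded in $H^1$ by Dirichlet's principle, and tend uniformly to $U$ by the maximum principle. The fields $A_n\nabla U_n-A\nabla U$ are bounded in $L^2$. They are divergence-free and compactly supported in the small balls, so they have mean zero on each, and tend weakly to zero. Every $H$-limit $A_\infty$ of a subsequence therefore satisfies $A_\infty\nabla U=A\nabla U$. Since $DU$ is invertible, the claim follows.

\emph{Restoring neutrality.} The ball $B$ need not be neutral for $A_n$. Choose a thin annulus in $B$ along $\partial B$, missing the core, the old children and the chart balls. We take it so thin that on it $A$ is constant, the old solution with boundary values $\id$ equals $\id$, $z_B$ is an affine function $\ell$, and $\cW_B$ vanishes. By the claim and interior regularity, the $A_n$-solutions $U_n^-$ in $B$ with boundary values $\id$ tend to $\id$ in $C^\infty$ on a closed subannulus. Glue them there to $\id$ by Lemma~\ref{lem:glue}. This makes $B$ neutral, by a change of the tensor that tends uniformly to zero.

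The redefined $z_B$ is an $A_n$-solution with boundary values $\ell$, so $z_B=\ell\circ U_n^-$. In particular $\ell\circ U_n^-=\ell$ on the annulus. The interpolation in Lemma~\ref{lem:glue} therefore leaves $z_B$ unchanged, and it remains a solution. The family $\cW_B$ is unaffected. So $B$ is again a cell, and satisfies (C1) and (C2).

If $B$ has a parent $\tilde B$, the members of $\cF_{\tilde B}$ are affine near $\partial B$. Redefine them in $B$ as the new solutions with the same boundary values. As $B$ is neutral, they are unchanged near $\partial B$, and so are their sources. By uniqueness, $z_B=z_{\tilde B}+w_{\tilde B}$ still holds in $B$. The corrected tensors still $H$-converge to $A$, so we can restore the neutrality of $\tilde B$ in the same way, and continue up to the root.

These finitely many steps all succeed for large $n$. Functions were redefined only by solving Dirichlet problems with their old boundary values, so (C3) persists by the maximum principle. Neither the tensor nor the functions of a cell were changed on its core.
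\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Start with a single cell. Pass from one configuration to the next by applying Lemma~\ref{lem:insert} in turn to each of its cells. Each passage multiplies the total free volume by at most $1-\frac12 12^{-d}$. The cores that appear are therefore disjoint balls covering $B_*$ up to a null set.

Let $A^{(n)}$ be the tensor of the $n$th configuration, and put $\rho^{(n)}:=1+\sum_Bw_B$, summed over its cells. Add the terms one at a time, with parents before children. By (C3), all partial sums lie in $[\frac12,\frac32]$. By (C1), the partial sum preceding $w_B$ equals the solution $z_B$ in $B$. Lemma~\ref{lem:factor} applies at each step and gives
\begin{equation}\label{eq:equal}
\Lambda\bigl((\rho^{(n)})^2A^{(n)}\bigr)=\Lambda(A^{(n)}).
\end{equation}

On the core of $B$, $A^{(n)}$ is a grid conductivity and $\rho^{(n)}=z_B+w_B$ is constant. Neither depends on $n$ once $B$ has appeared. Hence $A^{(n)}\to\gamma I$ and $\rho^{(n)}\to\rho$ almost everywhere, where $\gamma\in\{a,b\}$ and $\frac12\leq\rho\leq\frac32$. Let $\tilde\gamma:=\rho^2\gamma$, and let the $\Omega_j$ be the non-empty intersections of the cores with their open grid cubes. Then (i) and (ii) hold, and $\rho\neq1$ on the core of $B_*$.

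If tensors of bounded contrast converge a.e.\ to $A$, then the potentials for a fixed current satisfy $\lVert\nabla(u_n-u)\rVert_{L^2}\leq C\lVert(A_n-A)\nabla u\rVert_{L^2}\to0$. We may thus pass to the limit in \eqref{eq:equal}, and obtain $\Lambda(\tilde\gamma)=\Lambda(\gamma)$.
\end{proof}

\end{document}
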